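\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{lmodern,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\id}{id}

\title[A short proof of the rigidity of min-max minimal disks]{A short proof of the rigidity of min-max minimal disks in $3$-balls with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of L.~Mazet and A.~Mendes. In a $3$-ball $(B,g)$ with $\Ric\ge0$ and $\ii_{\p B}\ge g_{|\p B}$, free boundary minimal disks of least area exist, realize the width and have index one; their perimeter is at most $2\pi$, with equality exactly for the Euclidean unit ball. Optimal sweepouts are obtained from a gradient flow that shrinks the area of all surfaces lying away from a given minimal disk. Rigidity is obtained by showing that the inradius is $1$. Both steps come from the second variation of arc length.
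\end{abstract}

\maketitle

\section{Introduction}

A lower bound on curvature limits the size of a Riemannian manifold, and the extremal manifold is often unique. F.C.~Marques and A.~Neves~\cite{MaNe} proved a result of this kind in which size is measured by a min-max width. In a $3$-sphere with positive Ricci curvature and scalar curvature at least $6$, an embedded minimal sphere of least area realizes the Simon--Smith width and has index one. Its area is at most $4\pi$, and only the unit round sphere gives equality.

In a $3$-ball, minimal spheres are replaced by free boundary minimal disks. For those of index one, A.~Mendes~\cite{Men} found a sharp bound on the perimeter. The full counterpart of the Marques--Neves theorem was then established by L.~Mazet and A.~Mendes. Here $W(B,g)$ is the width defined by sweepouts by disks, and all disks are embedded (see Subsection~\ref{subsec:def}).

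\begin{thm}[{\cite[Theorem~1.3]{MaMe}}]\label{th:main}
Suppose that a metric $g$ on the $3$-ball $B$ satisfies
\begin{equation}\label{eq:hyp}
\Ric\ge0\qquad\text{and}\qquad\ii_{\p B}\ge g_{|\p B}.
\end{equation}
Then the infimum of the areas of the free boundary minimal disks in $(B,g)$ is attained. If $\Delta$ is any disk attaining it, then
\begin{itemize}
\item $|\Delta|=W(B,g)$;
\item the index of $\Delta$ is one;
\item $L(\p\Delta)\le2\pi$, with equality if and only if $(B,g)$ is isometric to the Euclidean unit ball.
\end{itemize}
\end{thm}

The purpose of this paper is to give a simpler proof. Beyond the min-max existence theorem, the known arguments have three substantial parts, and we replace each of them.

The first is the construction of a sweepout whose largest slice is $\Delta$. Following \cite{MaNe}, Mazet and Mendes build a mean-convex free boundary foliation near $\Delta$ and develop a second, constrained, min-max theory on a manifold with corners. R.~Haslhofer and D.~Ketover~\cite{HaKe} use free boundary mean curvature flow with surgery, which even yields a foliation. We use the following fact instead.

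\begin{thm}\label{th:flow}
Assume \eqref{eq:hyp}. Let $D$ be a free boundary minimal disk and let $K\subset B\setminus D$ be compact. There is a smooth vector field on $B$, tangent to $\p B$, whose flow $(\Phi_s)$ satisfies
\[
|\Phi_s(\Sigma)|\le e^{-s}|\Sigma|\qquad\text{for every surface }\Sigma\subset K\text{ and every }s\ge0.
\]
\end{thm}

This flow makes the slices of a sweepout that avoid $D$ as small as we wish, and it cannot change their topology. It follows that $W(B,g)\le|D|$ for every $D$. The min-max disk therefore has least area, so the compactness theorem of A.~Fraser and M.~Li~\cite{FrLi} is not needed either.

The second part is the proof that min-max produces a disk. It goes back to M.~Gr\"uter and J.~Jost~\cite{GrJo,Jos}, and general topological bounds are derived from Simon's lifting lemma by surgery in \cite{MaMe} and by G.~Franz and M.~Schulz~\cite{FrSc}. For disks, a linking number does the work of the surgery.

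The third part is the equality case, which reduces to the next statement.

\begin{thm}\label{th:rigid}
Assume \eqref{eq:hyp}. If $(B,g)$ contains a properly embedded, totally geodesic disk isometric to the Euclidean unit disk, then $(B,g)$ is isometric to the Euclidean unit ball.
\end{thm}

In \cite{MaMe} the equality case is treated by solving a Dirichlet problem on each half of $B$, applying the Bochner formula, and blowing up the solution along the corner. We show directly that the center of the disk is at distance at least $1$ from $\p B$.

We take from the literature the min-max theorem and Simon's lifting lemma, as \cite{MaMe} does, and the classical inradius comparison theorem. They are stated as Theorems~\ref{th:minmax} and~\ref{th:inradius}. Apart from textbook material, the only other result quoted is Nitsche's description of free boundary minimal disks in the Euclidean ball. No result of \cite{MaMe} is used, and we do not reprove the auxiliary results of that paper in their own generality.

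Several ideas below are borrowed. Functions whose Hessian has a trace of fixed sign on all $p$-planes were built from distance functions by J.-P.~Sha~\cite{Sha} and H.~Wu~\cite{Wu}. Their link with the first variation of volume is discussed by F.R.~Harvey and H.B.~Lawson~\cite{HaLa} and by M.~Gromov~\cite{Gro}. We use barriers in the sense of E.~Calabi~\cite{Cal} and patch them by a variant of R.~Richberg's method~\cite{Ric}. An area-decreasing vector field in a collar of a mean-convex surface already appears in \cite{MaNe,MaMe}; the point of Theorem~\ref{th:flow} is that such a field exists globally. X.~Zhou~\cite{Zho} used the level sets of the distance to a minimal hypersurface as an optimal sweepout in the Almgren--Pitts setting, where their topology is irrelevant. Finally, the index argument is that of \cite{MaNe,MaMe}, and the perimeter estimate is that of \cite{Men}.

\subsection*{Organization of the paper}
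Section~\ref{sec:prel} contains the definitions and a lemma on distance functions. Theorem~\ref{th:flow} is proved in Section~\ref{sec:flow}. In Section~\ref{sec:top} we obtain a minimal disk of area at most the width. Theorem~\ref{th:rigid} is proved in Section~\ref{sec:rigid}, and Theorem~\ref{th:main} in Section~\ref{sec:least}.

\subsection*{Notations}
Throughout, $B$ is the closed unit ball of $\R^3$ with a smooth metric $g$ satisfying \eqref{eq:hyp}. We write $d_S$ for the distance to a set $S$, $\rho=d_{\p B}$, and $\nu$ for the outward unit normal of $\p B$. The form $\ii_{\p B}$ is taken with respect to $-\nu$, so that $\nabla^2\rho=-\ii_{\p B}$ on $T\p B$. Area and length are denoted by $|\cdot|$ and $L$. For a tangent $2$-plane $P$, $\tr_P$ is the trace over $P$ and $\Div_PX=\tr_P\nabla X$.

\section{Preliminaries}\label{sec:prel}

\subsection{Definitions}\label{subsec:def}

Surfaces are smooth, compact and properly embedded: they meet $\p B$ transversally, and exactly along their boundary. A minimal surface has \emph{free boundary} if it meets $\p B$ orthogonally. Let $D$ be a free boundary minimal disk, with unit normal $N$ and second fundamental form $A$. Along a smooth family of surfaces that leaves $D$ with normal speed $\phi$, the area has first derivative $0$ and second derivative
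\[
Q(\phi)=\int_D\Big(|\nabla\phi|^2-\big(\Ric(N,N)+|A|^2\big)\phi^2\Big)-\int_{\p D}\ii_{\p B}(N,N)\phi^2.
\]
Let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $Q$ relative to $L^2(D)$, with orthonormal eigenfunctions $\phi_1,\phi_2,\dots$, where $\phi_1>0$ up to the boundary. The \emph{index} of $D$ is the number of negative eigenvalues. It is at least one, because $Q(1)<0$.

Let $z$ be the third coordinate of $\R^3$ and $\Gamma_t=B\cap\{z=t\}$. A \emph{sweepout} is a family $\Sigma_t=\Psi_t(\Gamma_t)$, $t\in[-1,1]$, where $(\Psi_t)$ is a smooth family of diffeomorphisms of $B$ isotopic to the identity. These families form the smallest saturated set containing $\{\Gamma_t\}$, in the terminology of \cite{MaMe}. The \emph{width} is
\[
W=W(B,g)=\inf_{\{\Sigma_t\}}\ \max_t|\Sigma_t|.
\]
Every sweepout has a slice that halves the volume, so $W>0$ by the relative isoperimetric inequality.

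\subsection{Barriers for distance functions}

We recall two standard consequences of the strict convexity of $\p B$. Shortest paths in $B$ are geodesics, and a non-constant geodesic segment in $B$ can meet $\p B$ only at its endpoints, where it is transverse to $\p B$.

An \emph{upper barrier} for a function $u$ at $q\in B$ is a smooth function $h$ on a neighborhood of $q$ in $B$ with $h\ge u$ and $h(q)=u(q)$.

\begin{lem}\label{lem:barrier}
Let either $S=\p B$, $\kappa=1$ and $q\in B$, or let $S$ be a free boundary minimal disk, $\kappa=0$ and $q\in B\setminus S$. Put $\ell=d_S(q)$. For each $\theta\ge0$, the function $d_S$ has an upper barrier $h$ at $q$ such that, at $q$,
\begin{equation}\label{eq:barrier}
|\nabla h|=1,\qquad\nabla^2h(\nabla h,\cdot)=0,\qquad\tr\nabla^2h\le2\theta^2\ell-2\kappa(1+\theta\ell)^2.
\end{equation}
If $\ell>0$, then $\nabla h(q)$ is the final velocity of a unit speed shortest path from $S$ to $q$. If $\theta=0$, then $\nabla^2h\le Cg$ at $q$, with $C>0$ independent of $q$.
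\end{lem}

\begin{proof}
If $\ell=0$, then $S=\p B$ and we take $h=\rho$. Otherwise let $\gamma:[0,\ell]\to B$ be a unit speed shortest path from $S$ to $q$. When $S$ is a disk, $\gamma(0)\notin\p S$. Indeed, at a point of $\p S$ the vector $-\nu$ points into $S$ and would make an acute angle with $\gamma'(0)$, so moving the initial point in that direction would shorten $\gamma$. In both cases, then, $\gamma'(0)$ is normal to $S$.

Extend $g$ slightly beyond $\p B$ and take Fermi coordinates $(t,w)\in\R\times\R^2$ along $\gamma$. Near $\gamma(0)$, the surface $S$ is a graph $t=\sigma(w)=O(|w|^2)$. After replacing $t$ by $t-\sigma(w)$, it is given by $t=0$; we still have $\gamma(t)=(t,0)$, and the fields $\p_{w_1},\p_{w_2}$ are still parallel, orthonormal and normal along $\gamma$. Set $\varphi(\tau)=1+\theta(\ell-\tau)$. For $y=(t,w)\in B$ near $q$, let $h(y)$ be the length of the curve
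\[
\tau\longmapsto\big(\tau t/\ell,\ \varphi(\tau)w\big),\qquad0\le\tau\le\ell.
\]
This curve joins $S$ to $y$, and equals $\gamma$ when $y=q$. It stays in $B$, since it is $C^1$-close to $\gamma$, which meets $\p B$ at most at its endpoints and transversally. So $h$ is an upper barrier for $d_S$ at $q$.

The first variation of length gives $\nabla h(q)=\gamma'(\ell)$. Given $v\in T_qB$, let $E$ be the parallel field along $\gamma$ such that $E(\ell)$ is the component of $v$ normal to $\gamma$. When $y$ moves along the geodesic with initial velocity $v$, the normal part of the variation field is $\varphi E$. The second variation of length gives
\[
\nabla^2h(v,v)=\int_0^\ell\Big(\theta^2|E|^2-\varphi^2\langle R(E,\gamma')\gamma',E\rangle\Big)d\tau-(1+\theta\ell)^2\,\ii_S\big(E(0),E(0)\big),
\]
where $\ii_S$ is taken with respect to $\gamma'(0)$. The right-hand side depends only on $E$, so $\nabla h(q)$ is in the kernel of $\nabla^2h$. The bound on the trace follows from $\Ric\ge0$ and $\tr\ii_S\ge2\kappa$. The last assertion holds because $\ell$, $R$ and $\ii_S$ are bounded.
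\end{proof}

\section{The area-decreasing flow}\label{sec:flow}

In this section we prove Theorem~\ref{th:flow}. A smooth function $f$ is \emph{strictly $2$-concave} at a point if $\tr_P\nabla^2f<0$ for all $2$-planes $P$ at that point. Equivalently, any two of the three eigenvalues of $\nabla^2f$ have a negative sum. The gradient flow of such a function decreases area. We construct functions of this type near each point, and then combine them.

\subsection{The local construction}

Write $d=d_D$, fix $0<\eps<\min_Kd$, and set $\Omega=\{d\ge\eps\}$. The unit speed shortest paths from $D$ to points of $\Omega\cap\p B$ form a compact family, and each reaches $\p B$ transversally. Hence their final velocities $v$ satisfy $\langle v,\nu\rangle\ge c_0$ for some $c_0\in(0,1]$.

Let $\mu$ be larger than the constants $C$ of Lemma~\ref{lem:barrier} for $D$ and for $\p B$, and put $\psi(t)=1-e^{-\mu t}$. Choose $\delta>0$ with
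\begin{equation}\label{eq:delta}
\delta<c_0e^{-\mu\max_Bd}\qquad\text{and}\qquad\psi(\eps)+\delta<\psi\big(\min\nolimits_Kd\big)-\delta.
\end{equation}
We shall work with the continuous function
\[
u=\psi(d)+\delta\psi(\rho),
\]
which satisfies $\psi(d)\le u\le\psi(d)+\delta<2$.

\begin{lem}\label{lem:local}
For each $q\in\Omega$ there is $f_q\in C^\infty(B)$ such that
\begin{itemize}
\item $f_q(q)<u(q)$, and $f_q\ge u-\delta$ on $B$;
\item $\p_\nu f_q=0$ on $\p B$;
\item $f_q$ is strictly $2$-concave at every point of $\{f_q\le u\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $h_0$ and $h_1$ be the barriers for $d$ and $\rho$ at $q$ given by Lemma~\ref{lem:barrier} with $\theta=0$. For $\kappa=0,1$, we have
\[
\nabla^2\big(\psi(h_\kappa)\big)=\psi'(h_\kappa)\big(\nabla^2h_\kappa-\mu\,dh_\kappa\otimes dh_\kappa\big).
\]
At $q$, the last factor has eigenvalues $\alpha_1,\alpha_2,-\mu$, where $\alpha_1,\alpha_2<\mu$ and $\alpha_1+\alpha_2\le-2\kappa$. Any two of them have a non-positive sum, and a negative sum if $\kappa=1$. Thus $f=\psi(h_0)+\delta\psi(h_1)$ is an upper barrier for $u$ at $q$ that is strictly $2$-concave at $q$.

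If $q\in\p B$, we modify $f$ to obtain the boundary condition. By \eqref{eq:delta},
\[
\p_\nu f(q)\ge\mu e^{-\mu d(q)}c_0-\mu\delta>0.
\]
Let $\Pi$ be the nearest point projection onto $\p B$. Near $q$ we can write $f\circ\Pi=f+b\rho$, with $b$ smooth and $b(q)=\p_\nu f(q)>0$. For any constant $m>0$, the function
\[
\tilde f=f\circ\Pi-m\rho^2=f+(b-m\rho)\rho
\]
is therefore an upper barrier for $u$ at $q$, and $\p_\nu\tilde f=0$ along $\p B$. For a plane $P\subset T_qB$,
\[
\tr_P\nabla^2\tilde f=\tr_P\nabla^2(f+b\rho)-2m\,|d\rho_{|P}|^2.
\]
When $P=T_q\p B$, the first term equals $\tr_P\nabla^2f-b(q)\tr\ii_{\p B}<0$. So it is negative for all $P$ in an open neighborhood of $T_q\p B$. For the remaining planes, $|d\rho_{|P}|$ has a positive lower bound. Hence $\tilde f$ is strictly $2$-concave at $q$ for large $m$, and we replace $f$ by $\tilde f$.

It remains to extend $f$ to $B$ and lower it slightly. Take coordinates $y$ centered at $q$. If $q\notin\p B$, choose their domain disjoint from $\p B$. If $q\in\p B$, choose $y_3=\rho$ and $y_1,y_2$ constant on the fibers of $\Pi$, so that $\p_\nu|y|^2=0$. Let $\chi=\chi(|y|^2)\in[0,1]$ be a cut-off function, equal to $1$ near $q$ and with sufficiently small support, and set
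\[
F=\chi\,(f+|y|^4)+2(1-\chi).
\]
Then $\p_\nu F=0$ on $\p B$, $F(q)=u(q)$, and $F>u$ on $B\setminus\{q\}$. Also, $F$ is strictly $2$-concave on an open neighborhood $U$ of $q$. We take $f_q=F-\delta_q$, where $\delta_q>0$ is smaller than both $\delta$ and $\min_{B\setminus U}(F-u)$.
\end{proof}

\subsection{The vector field}

\begin{proof}[Proof of Theorem~\ref{th:flow}]
Among the functions $f_q$, choose $f_1,\dots,f_J$ such that the open sets $\{f_i<u\}$ cover $\Omega$. For a large constant $k$, define
\[
G=\sum_{i=1}^Je^{-kf_i},\qquad X=-\nabla G=k\sum_{i=1}^Je^{-kf_i}\nabla f_i.
\]
The field $X$ is tangent to $\p B$. By compactness there are $\eta,C_1>0$ with the following properties. At each point of $\Omega$, some $f_i$ is at most $u-\eta$. For all $i$ and $P$, the trace $\tr_P\nabla^2f_i$ is at most $-\eta$ on $\{f_i\le u\}$, and at most $C_1$ everywhere. At points of $\Omega$ we then have
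\[
\Div_PX\le ke^{-ku}\sum_ie^{k(u-f_i)}\tr_P\nabla^2f_i\le ke^{-ku}\big(JC_1-\eta e^{k\eta}\big).
\]
Indeed, the terms with $f_i>u$ are at most $C_1$, the others are negative, and one of them is at most $-\eta e^{k\eta}$. So, for large $k$, $\Div_PX<0$ for all planes $P$ over $\Omega$.

Next, we have
\[
G\le Je^{-k(\psi(\min_Kd)-\delta)}\ \text{ on }K,\qquad G\ge e^{-k(\psi(\eps)+\delta)}\ \text{ on }\{d=\eps\}.
\]
By \eqref{eq:delta}, $\max_KG<\min_{\{d=\eps\}}G$ for large $k$. Since $G$ does not increase along $X$, a forward trajectory issued from $K$ never reaches $\{d=\eps\}$, and thus stays in $\Omega$.

Fix such a $k$ and multiply $X$ by a positive constant so that $\Div_PX\le-1$ over $\Omega$. For $\Sigma\subset K$ and $s\ge0$, the flow of $X$ satisfies
\[
\frac d{ds}|\Phi_s(\Sigma)|=\int_{\Phi_s(\Sigma)}\Div_{T\Phi_s(\Sigma)}X\le-|\Phi_s(\Sigma)|,
\]
and the theorem follows.
\end{proof}

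\section{Topological control}\label{sec:top}

In this section we produce a free boundary minimal disk of area at most $W$. We need the following two results of min-max theory, which hold for any metric on $B$ with strictly convex boundary.

\begin{thm}\label{th:minmax}
There is a sequence of disks $\Sigma^j$, each a slice of a sweepout, with the following properties.
\begin{enumerate}
\item As varifolds, $\Sigma^j\to\sum_{i=1}^In_iS_i$. The $n_i$ are positive integers, the $S_i$ are disjoint connected minimal surfaces, closed or with free boundary, and $\sum_in_i|S_i|=W$.
\item Let $c$ be a simple closed curve in the interior of some $S_i$, and let $V$ be a sufficiently thin tubular neighborhood of $S_i$. For large $j$, $\Sigma^j\cap V$ contains a closed curve that is homotopic in $V$ to a positive multiple of $c$.
\end{enumerate}
\end{thm}

The first item is the free boundary version of the Simon--Smith theorem \cite{GrJo,Jos,CoDeL,Li15}. The second is Simon's lifting lemma \cite[Proposition~2.1]{DeLPe}, applied to a curve away from $\p B$ as in \cite[Section~9]{Li15}. Both are recorded for the present setting in \cite[Theorem~1.4 and Lemma~4.5]{FrSc}. Some authors require $\Psi_{\pm1}=\id$ in the definition of a sweepout. This does not affect $W$, since it can be arranged by changing only slices of arbitrarily small area near $t=\pm1$.

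\begin{prop}\label{prop:disk}
The surface $S_1$ is a free boundary minimal disk, and $|S_1|\le W$.
\end{prop}

\begin{proof}
The area bound is clear. Suppose that $S_1$ is closed. Let $q\in S_1$ minimize $\rho$ on $S_1$, and let $h$ be the barrier for $\rho$ at $q$ with $\theta=0$. Then $h_{|S_1}$ has a local minimum at $q$, so $\nabla h(q)$ is normal to $S_1$. By minimality and \eqref{eq:barrier}, the Laplacian of $h_{|S_1}$ at $q$ is $\tr\nabla^2h\le-2$. This is absurd, so $\p S_1\ne\emptyset$.

Suppose now that $S_1$ is not a disk, and let $S=\bigcup_iS_i\subset\R^3$. The interior of $S_1$ contains a simple closed curve $c$ that is non-zero in $H_1(S;\mathbb Q)$. By Alexander duality, there is a smooth simple closed curve $\beta\subset\R^3\setminus S$ with linking number $\lk(c,\beta)\ne0$. Choose a closed tubular neighborhood $T\cong\mathbb S^1\times\mathbb D^2$ of $\beta$ and a thin tubular neighborhood $V$ of $S_1$ such that $T\cap(S\cup V)=\emptyset$.

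Varifold convergence gives $|\Sigma^j\cap T|\to0$. The projection $T\cap B\to\mathbb D^2$ is Lipschitz, so for large $j$ the image of $\Sigma^j\cap T$ omits some point $p_j$. In other words, the circle $\beta_j=\mathbb S^1\times\{p_j\}$ is disjoint from $\Sigma^j$. By the lifting lemma, $\Sigma^j$ contains a curve $c_j$ homotopic in $V$ to $nc$ for some $n\ge1$. Therefore
\[
\lk(c_j,\beta_j)=n\lk(c,\beta)\ne0.
\]
But $c_j$ is contractible in the disk $\Sigma^j$, which avoids $\beta_j$. This contradiction shows that $S_1$ is a disk.
\end{proof}

\section{Rigidity of the ball}\label{sec:rigid}

In this section we prove Theorem~\ref{th:rigid}. We use the inradius comparison theorem of A.~Kasue \cite[Theorem~A]{Kas}; see also M.~Li \cite[Theorem~1.1]{Li14}.

\begin{thm}\label{th:inradius}
Let $M$ be a compact connected Riemannian $n$-manifold with non-empty boundary, such that $\Ric\ge0$ and $\tr\ii_{\p M}\ge n-1$. Then $\max d_{\p M}\le1$, and equality holds only if $M$ is isometric to the Euclidean unit ball.
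\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Let $\Delta$ be the given disk, $x$ an isometry from $\Delta$ onto the unit disk of $\R^2$, and $o=x^{-1}(0)$. It suffices to show that $\rho(o)\ge1$. For $a>0$, set
\[
r_a=\sqrt{|x|^2+a^2},\qquad m(a)=\min_\Delta\,(\rho+r_a).
\]
On the flat disk $\Delta$ we have $|dr_a|<1$, and the Hessian of $r_a$ is $(g-dr_a\otimes dr_a)/r_a$.

\begin{claim*}
For each $a>0$, either $m(a)\le1$ or $m(a)=\sqrt{1+a^2}$.
\end{claim*}

If the minimum is attained on $\p\Delta$, the second alternative holds. Suppose it is attained at an interior point $q$. Put $\ell=\rho(q)$ and $r=r_a(q)$, so that $m(a)=\ell+r$. Let $h$ be the barrier for $\rho$ at $q$ with $\theta=1/r$. Then $h_{|\Delta}+r_a$ has a local minimum at $q$, and in particular $dr_a=-dh$ on $T_q\Delta$. As $\Delta$ is totally geodesic, the Hessian of $h_{|\Delta}+r_a$ at $q$ is the restriction to $T_q\Delta$ of the form
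\[
\mathcal B=\nabla^2h+\frac1r\,(g-dh\otimes dh)
\]
on $T_qB$. Thus $\mathcal B\ge0$ on $T_q\Delta$. The unit vector $\nabla h(q)$ lies in the kernel of $\mathcal B$, and it is not tangent to $\Delta$ because $|dr_a|<1$. Hence $\mathcal B\ge0$ on all of $T_qB$. Taking the trace and using \eqref{eq:barrier}, we get
\[
0\le\frac{2\ell}{r^2}-2\Big(1+\frac\ell r\Big)^2+\frac2r=\frac{2\,m(a)\big(1-m(a)\big)}{r^2}.
\]
So $m(a)\le1$, and the claim is proved.

Since $m$ is continuous, the two alternatives split $(0,\infty)$ into two disjoint relatively closed sets. The second set contains every $a>1$, because $m(a)\ge a$. It is therefore all of $(0,\infty)$. Evaluating at $o$ gives $\rho(o)+a\ge\sqrt{1+a^2}$ for every $a>0$. Letting $a\to0$, we obtain $\rho(o)\ge1$.
\end{proof}

\begin{rmk}
In the Euclidean ball, $r_a$ is the distance to the point $(0,0,-a)$. The argument is a Riemannian form of the classical device of sliding a round sphere until it touches a surface.
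\end{rmk}

\section{Least area minimal disk}\label{sec:least}

We now assemble the proof of Theorem~\ref{th:main}. Let $D$ be any free boundary minimal disk. We first observe that the slices of a sweepout that avoid $D$ can be ignored.

\begin{lem}\label{lem:ignore}
Let $\{\Sigma_t\}$ be a sweepout and $0<\tau<1$. If $\Sigma_t\cap D=\emptyset$ whenever $|t|\ge\tau$, then $W\le\max_{|t|\le\tau}|\Sigma_t|$.
\end{lem}

\begin{proof}
For some $\tau'\in(0,\tau)$, the compact set $K=\bigcup_{|t|\ge\tau'}\Sigma_t$ is still disjoint from $D$. Let $(\Phi_s)$ be the flow given by Theorem~\ref{th:flow}. Take a smooth function $s(t)\ge0$ that vanishes for $|t|\le\tau'$ and equals a large constant for $|t|\ge\tau$. The slices of the sweepout $\{\Phi_{s(t)}(\Sigma_t)\}$ have area at most $|\Sigma_t|$ for all $t$, and as small as we wish for $|t|\ge\tau$.
\end{proof}

\begin{prop}\label{prop:width}
We have $W\le|D|$. If $D$ has index at least two, then $W<|D|$.
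\end{prop}

\begin{proof}
By Alexander's theorem (the smooth Schoenflies theorem), there is a diffeomorphism $\Psi$ of $B$, isotopic to the identity, with $\Psi(\Gamma_0)=D$. The slices $\Sigma_t=\Psi(\Gamma_t)$ are pairwise disjoint. For a suitable choice of $N$, they cross $D$ with a positive normal speed $\phi_0$.

We may assume that $\phi_0=\phi_1$. To see this, extend $N$ to a vector field $Z$ tangent to $\p B$, which the free boundary condition allows. Put $\zeta=z\circ\Psi^{-1}$, so that $\zeta=0$ and $\p_N\zeta=1/\phi_0$ on $D$. For $b\in C^\infty(B)$, the time-one map of the field $b\zeta Z$ fixes $D$ pointwise, and its differential multiplies $N$ by $e^{b/\phi_0}$. We compose $\Psi$ with this map, taking $b=\phi_0\log(\phi_1/\phi_0)$ on $D$.

Now $|\Sigma_t|=|D|+\frac12\lambda_1t^2+o(t^2)$ with $\lambda_1<0$. Lemma~\ref{lem:ignore} with a small $\tau$ gives $W\le|D|$.

Suppose that $\lambda_2<0$ as well. Extend $\phi_2$ smoothly to $B$ and let $(\Theta_\sigma)$ be the flow of $\phi_2Z$. Since $Q(t\phi_1+\sigma\phi_2)=\lambda_1t^2+\lambda_2\sigma^2$, we have
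\[
|\Theta_\sigma(\Sigma_t)|=|D|+\tfrac12(\lambda_1t^2+\lambda_2\sigma^2)+o(t^2+\sigma^2).
\]
For small $\tau$, this is less than $|D|$ on $[-\tau,\tau]^2\setminus\{(0,0)\}$. Choose a smooth function $\sigma(t)\in[0,\tau]$ supported in $(-\tau,\tau)$, with $\sigma(0)>0$. Lemma~\ref{lem:ignore}, applied to the sweepout $\{\Theta_{\sigma(t)}(\Sigma_t)\}$, gives $W<|D|$.
\end{proof}

The next statement is contained in \cite[Theorem~1.3]{Men}. We include its short proof, which rests on the balancing argument of Szeg\H{o} and Hersch.

\begin{prop}\label{prop:length}
If $D$ has index one, then $L(\p D)\le2\pi$. In case of equality, $D$ is totally geodesic and isometric to the Euclidean unit disk.
\end{prop}

\begin{proof}
Let $F=F_1+iF_2$ be a conformal diffeomorphism from $D$ onto the closed unit disk of $\mathbb C$. The map $a\mapsto\int_D\frac{F+a}{1+\bar aF}\,\phi_1$ is continuous for $|a|\le1$ and equals $a\int_D\phi_1$ for $|a|=1$. It therefore vanishes at some $a$ with $|a|<1$. Composing $F$ with the corresponding M\"obius map, we may assume that $F_1$ and $F_2$ are orthogonal to $\phi_1$. Since the index is one, $Q(F_1)+Q(F_2)\ge0$. By the conformal invariance of the energy, this gives
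\[
2\pi=\int_D|\nabla F|^2\ge\int_D\big(\Ric(N,N)+|A|^2\big)|F|^2+\int_{\p D}\ii_{\p B}(N,N)\ge L(\p D).
\]

If $L(\p D)=2\pi$, then $A=0$ and $\Ric(N,N)=0$. By the Gauss equation, the curvature $K_D$ of $D$ is half the scalar curvature of $g$, so $K_D\ge0$. By the free boundary condition, the geodesic curvature of $\p D$ is $k_g=\ii_{\p B}(e,e)\ge1$, where $e$ is its unit tangent. The Gauss--Bonnet formula $\int_DK_D+\int_{\p D}k_g=2\pi$ then forces $K_D=0$ and $k_g=1$. The developing map $D\to\R^2$ is thus a local isometry that takes $\p D$ once around a unit circle. By counting degrees, it is an isometry onto the disk bounded by that circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Every free boundary minimal disk has area at least $W$ by Proposition~\ref{prop:width}, and one of them has area at most $W$ by Proposition~\ref{prop:disk}. So the infimum is attained and equals $W$.

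Let $\Delta$ be any disk attaining it. Its index is at least one, and the strict inequality in Proposition~\ref{prop:width} shows that it is exactly one. Proposition~\ref{prop:length} gives $L(\p\Delta)\le2\pi$. If equality holds, the same proposition and Theorem~\ref{th:rigid} show that $(B,g)$ is the Euclidean unit ball. Conversely, every free boundary minimal disk in the Euclidean unit ball is a flat equatorial disk, by a theorem of J.C.C.~Nitsche~\cite{Nit}, and so has perimeter $2\pi$.
\end{proof}

\end{document}
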